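\documentclass[a4paper,twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyl}{\mathbb{A}}
\newcommand{\esc}{\mathscr{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Fermi acceleration has measure zero]{A short proof that Fermi acceleration has
measure zero in anti-integrable limits of the standard map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the area-preserving maps of the half-cylinder, with twist $y^\gamma$, that model
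a fast ball bouncing on an oscillating plate. De Simoi showed that their escaping orbits
form a null set when $\gamma>2$. We give a short elementary proof, which works in the whole
conjectured range $\gamma>1$.
\end{abstract}

\maketitle

\section{Introduction and results}

A ball bounces on a periodically oscillating plate and is pulled back by a power-law
potential. It undergoes \emph{Fermi acceleration} if its energy tends to infinity. Since the
phase space has infinite measure, Poincar\'e recurrence does not prevent this from happening
for a set of initial conditions of positive measure. This note concerns the static wall
approximation of the system, a twist map which, for the parameters of interest here,
resembles at high energy the standard map with a large coupling constant.

Write $\T^1=\R/2\pi\Z$ and $\cyl=\T^1\times\R_+$, and normalize area as
$\Leb=\dd x\,\dd y/2\pi$. Given $A,\hat Y,\gamma>0$, put
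\[
\phi(x)=A\sin x,\qquad Y(y)=\hat Y y^\gamma .
\]
As in \cite{DS}, let $F:\cyl\to\cyl$ be a smooth area-preserving map such that, for some
$L>2A$,
\begin{equation}\label{e_map}
F(x,y)=\bigl(x+Y(y),\ y+2\dot\phi(x+Y(y))\bigr)\qquad\text{for } y>L .
\end{equation}
Here $x$ is the phase of the plate at a collision, $y$ is the outgoing velocity, and a dot
denotes the derivative in $x$. Nothing further is assumed about $F$ on $\{y\le L\}$. With
$(x_n,y_n)=F^n(x_0,y_0)$, the \emph{escaping set} is
\[
\esc=\{(x_0,y_0)\in\cyl:\ y_n\to\infty\text{ as }n\to\infty\}.
\]

The size of $\esc$ depends on $\gamma$. We recall what is known, in the form given for the
map \eqref{e_map} in \cite{DS}. None of these results is used in our proof.

\begin{thm}[Pustylnikov \cite{Pu}]\label{t_pust}
For $\gamma=1$ there is an open set of amplitudes $A$ for which $\esc$ has non-empty
interior.
\end{thm}

\begin{thm}[Dolgopyat \cite{Do}]\label{t_dolg}
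No orbit escapes when $0<\gamma<1$, and $\Leb(\esc)=0$ when $\gamma>5$.
\end{thm}

For $\gamma>1$ escaping orbits do exist, and they form a set of full Hausdorff dimension
\cite{DS09}. The following was nevertheless expected.

\begin{conj}[Dolgopyat; see \cite{DS}]\label{c_dolg}
For the map \eqref{e_map}, $\esc$ is a null set whenever $\gamma>1$.
\end{conj}

The main theorem of \cite{DS} covers part of the remaining range.

\begin{thm}[De Simoi \cite{DS}]\label{t_ds}
$\Leb(\esc)=0$ when $\gamma>2$.
\end{thm}

Our purpose is to give a simple proof of Theorem~\ref{t_ds}. The value $2$ plays no role in
the argument, and we obtain Conjecture~\ref{c_dolg} as well.

\begin{mthm}
For all $A,\hat Y>0$ and all $\gamma>1$ we have $\Leb(\esc)=0$.
\end{mthm}

In view of Theorems~\ref{t_pust} and~\ref{t_dolg}, the only positive exponent for which
$\esc$ can have positive measure is therefore $\gamma=1$.

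The proofs in \cite{Do,DS} follow an orbit at height $y$ for about $y^2$ iterates. To do so
they use standard pairs, a critical set of finite measure, and equidistribution with error
$o(1/y)$. We use the invariance of area to reduce the problem to a \emph{fixed} number of
iterates, for which equidistribution \emph{without any rate} is enough. This in turn follows
from the chain rule and one integration in $y$.

Both steps have precedents. The reduction is a version of the classical principle that a
one-dimensional walk with stationary increments and no drift is recurrent
\cite{CF,At}; see the survey \cite{Sc}. The closest earlier use of this principle that we
know of is due to De Simoi and Dolgopyat \cite{DD} (see also \cite{Zh}). They rule out a
positive measure of escaping orbits for maps that are asymptotic, at high energy, to a
periodic map with ergodic quotient and zero mean displacement. Our map has no such limit;
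the point is that a limit \emph{in distribution} of the successive phases serves equally
well. That these phases should become independent at large coupling is the random phase
approximation of the physics literature \cite{Ch}. Quantitative results of this kind are
proved with standard pairs in \cite{Do,DS}, and for standard maps in \cite{Bl} and
\cite[Theorem~C]{BDZ}. We prove directly the qualitative statement that we need.

\section{Proof of the Main Theorem}\label{s_main}

The idea is to compare two estimates of the area carried across a high level in $N$ steps.
If $\esc$ had positive measure, the escaping orbits alone would carry an area proportional
to $N$. But at high energy $y_n$ moves like a centered random walk, which carries only an
area $O(\sqrt N)$.

Put $f=2\dot\phi=2A\cos$ and fix an integer $a\ge 2A$. Whenever $y_{n-1}>L$ we have
\begin{equation}\label{e_rec}
x_n=x_{n-1}+Y(y_{n-1}),\qquad y_n=y_{n-1}+f(x_n),
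\end{equation}
and in particular $|y_n-y_{n-1}|\le a$. On $\{y>L\}$ the map $F$ is a composition of two
shears, so it is an area-preserving diffeomorphism onto its image.

\subsection{Last exits}
For each integer $M>L$, consider the escaping points that are leaving $\{y\le M\}$ for good:
\[
W_M=\{(x_0,y_0)\in\esc:\ L<y_0\le M<y_n\ \text{ for all }n\ge1\}.
\]
Every escaping orbit meets one of these Borel sets. Indeed, choose $j$ such that $y_n>L$ for
all $n\ge j$, choose an integer $M\ge y_j$, and let $k\ge j$ be the last time at which
$y_k\le M$. Then $(x_k,y_k)\in W_M$. Hence
\begin{equation}\label{e_cover}
\esc=\bigcup_{M>L}\ \bigcup_{k\ge0}F^{-k}W_M .
\end{equation}

\subsection{Crossing sets}
For positive integers $N$ and $R$, define the \emph{crossing set}
\[
C_{R,N}=\{(x_0,y_0)\in\cyl:\ R-aN\le y_0<R\le y_N\}.
\]

\begin{lemma}[Flux]\label{l_flux}
If $R>M+aN$, then $N\Leb(W_M)\le\Leb(C_{R,N})$.
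\end{lemma}

\begin{proof}
Write $W=W_M$ and $C=C_{R,N}$. Forward orbits of points of $W$ stay in $\{y>L\}$, where $F$
is injective and preserves area. The sets $F^nW$, $n\ge0$, are pairwise disjoint. Indeed, if
$F^iz=F^jz'$ with $z,z'\in W$ and $i<j$, then $z=F^{j-i}z'$ by injectivity. This is
impossible, because $z$ has height at most $M$ and $F^{j-i}z'$ has height greater than $M$.

Take $(x_0,y_0)\in W$ and $r\in\{0,\dots,N-1\}$. The sequence $y_r,y_{r+N},y_{r+2N},\dots$
starts at $y_r\le M+aN<R$ and tends to infinity. So there is $n\ge0$ with $n\equiv r\pmod N$
and $y_n<R\le y_{n+N}$. Since also $y_n\ge y_{n+N}-aN\ge R-aN$, we have $(x_n,y_n)\in C$.
Thus every orbit starting in $W$ visits $C$ at least $N$ times, once for each $r$, and
\[
N\Leb(W)\le\int_W\sum_{n\ge0}1_C\circ F^n\,\dd\Leb
=\sum_{n\ge0}\Leb(C\cap F^nW)\le\Leb(C).\qedhere
\]
\end{proof}

The competing upper bound is proved in Section~\ref{s_walk}.

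\begin{prp}\label{p_cross}
Let $\gamma>1$. For every fixed $N\ge1$, as $R\to\infty$ through the integers,
\[
\limsup_{R\to\infty}\Leb(C_{R,N})\le 1+A\sqrt{2N}.
\]
\end{prp}

\begin{proof}[Proof of the Main Theorem]
Fix $M$ and $N$ and let $R\to\infty$ in Lemma~\ref{l_flux}. Proposition~\ref{p_cross} gives
\[
\Leb(W_M)\le\frac{1+A\sqrt{2N}}{N}.
\]
As $N$ is arbitrary, $\Leb(W_M)=0$. Preimages of null sets under $F$ are null, so
\eqref{e_cover} expresses $\esc$ as a countable union of null sets.
\end{proof}

\section{Equidistribution}\label{s_equi}

From now on $\gamma>1$. Let $\prob_m$ be the restriction of $\Leb$ to the annulus
$\cyl_m=\T^1\times[m,m+1]$. It is a probability measure, and we write $\E_m$ for its
expectation. We shall show that, under $\prob_m$, any fixed number of successive phases
become independent and uniform as $m\to\infty$.

Fix $k\ge1$ and let $m>L+ak$. For an orbit starting in $\cyl_m$, the recursion \eqref{e_rec}
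holds for $1\le n\le k$, and $|y_j-m|\le 1+ak$ for $0\le j\le k$. Put
$\lambda=Y'(m)=\gamma\hat Ym^{\gamma-1}$. Then, as $m\to\infty$,
\begin{equation}\label{e_twist}
\lambda\to\infty\qquad\text{and}\qquad Y'(y_j)=\lambda\,(1+o(1))\quad(0\le j\le k).
\end{equation}
This is the only place where $\gamma>1$ is used. Throughout the section, $o(1)$ denotes a
function that tends to $0$ uniformly on $\cyl_m$ as $m\to\infty$, with $k$ and any test
functions held fixed. We write $\partial$ for the derivative with respect to $y_0$ at fixed
$x_0$. Empty products equal $1$.

\begin{lemma}[Leading term]\label{l_der}
For $1\le j\le k$ we have
\[
\lambda^{-j}\,\partial x_j=\dot f(x_1)\cdots\dot f(x_{j-1})+o(1).
\]
\end{lemma}

\begin{proof}
Let $u_j=\lambda^{-j}\partial x_j$ and $v_j=\lambda^{-j}\partial y_j$, so that $u_0=0$ and
$v_0=1$. Differentiating \eqref{e_rec} gives
\[
u_j=\frac{u_{j-1}}{\lambda}+\frac{Y'(y_{j-1})}{\lambda}\,v_{j-1},\qquad
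v_j=\frac{v_{j-1}}{\lambda}+\dot f(x_j)\,u_j .
\]
By \eqref{e_twist} and induction on $j\le k$, the functions $u_j$ and $v_j$ are bounded
uniformly for large $m$. The same equations then give $u_j=v_{j-1}+o(1)$ and
$v_j=\dot f(x_j)u_j+o(1)$. Hence $u_1=1+o(1)$ and $u_{j+1}=\dot f(x_j)u_j+o(1)$ for
$1\le j<k$, and the claim follows.
\end{proof}

The error in Lemma~\ref{l_der} is additive, and the estimate holds on the whole annulus,
including the points where the product vanishes. For this reason no critical set has to be
removed.

\begin{lemma}[Equidistribution]\label{l_equi}
For every $k\ge0$ and every continuous function $H$ on $\T^k$,
\[
\lim_{m\to\infty}\E_m\bigl(H(x_1,\dots,x_k)\bigr)=\int_{\T^k}H,
\]
where the integral is taken with respect to the Haar probability measure.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the torus is a point and there is nothing to prove. Let
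$k\ge1$, assume the statement for $k-1$, and write
\[
X=(x_1,\dots,x_{k-1}),\qquad
p(\theta_1,\dots,\theta_{k-1})=\dot f(\theta_1)\cdots\dot f(\theta_{k-1}).
\]
Trigonometric polynomials are uniformly dense in $C(\T^k)$, so we may assume that
$H(x_1,\dots,x_k)=h(X)e^{ilx_k}$, where $h$ is a character of $\T^{k-1}$ and $l\in\Z$. The
case $l=0$ is the inductive hypothesis. For $l\ne0$ we must show that
$\E_m(h(X)e^{ilx_k})\to0$.

Let $g$ be any smooth function on $\T^{k-1}$. By Lemma~\ref{l_der} we have
$\lambda^{-k}\partial x_j=o(1)$ for $j<k$, and $\lambda^{-k}\partial x_k=p(X)+o(1)$.
Therefore
\[
\lambda^{-k}\,\partial\bigl(g(X)e^{ilx_k}\bigr)=il\,p(X)g(X)e^{ilx_k}+o(1).
\]
For each $x_0$, the integral of the left-hand side over $y_0\in[m,m+1]$ has modulus at most
$2\lambda^{-k}\sup|g|$, by the fundamental theorem of calculus. Averaging over $x_0$ and
dividing by $il$, we get
\begin{equation}\label{e_weighted}
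\lim_{m\to\infty}\E_m\bigl(p(X)g(X)e^{ilx_k}\bigr)=0 .
\end{equation}

It remains to remove the factor $p$. Fix $\eps>0$ and take $g=hp/(p^2+\eps)$, which is smooth
and satisfies $|h-pg|=\eps/(p^2+\eps)$. By \eqref{e_weighted}, and then by the inductive
hypothesis,
\[
\limsup_{m\to\infty}\bigl|\E_m\bigl(h(X)e^{ilx_k}\bigr)\bigr|
\le\limsup_{m\to\infty}\E_m\Bigl(\frac{\eps}{p(X)^2+\eps}\Bigr)
=\int_{\T^{k-1}}\frac{\eps}{p^2+\eps}.
\]
Since $\dot f=-2A\sin$ has only two zeros, $p\ne0$ almost everywhere on $\T^{k-1}$. By
dominated convergence, the last integral tends to $0$ as $\eps\to0$.
\end{proof}

\section{Comparison with a centered random walk}\label{s_walk}

Let $\prob$ and $\E$ denote the Haar probability measure on $\T^N$ and its expectation, and
define
\[
S_N(\theta_1,\dots,\theta_N)=f(\theta_1)+\dots+f(\theta_N).
\]
Under $\prob$ the summands are independent, with mean $0$ and variance $2A^2$. Consequently
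\begin{equation}\label{e_var}
\E|S_N|\le\bigl(\E S_N^2\bigr)^{1/2}=A\sqrt{2N}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p_cross}]
Let $R>L+2aN$. The set $C_{R,N}$ is covered by the annuli $\cyl_{R-1-j}$ with $0\le j<aN$.
Orbits starting in these annuli stay above height $L$ for $N$ steps, so \eqref{e_rec} gives
$y_N-y_0=S_N(x_1,\dots,x_N)$. A point of $C_{R,N}\cap\cyl_{R-1-j}$ has $y_0\le R-j$ and
$y_N\ge R$. Hence
\[
\Leb(C_{R,N})\le\sum_{j=0}^{aN-1}\prob_{R-1-j}\bigl(S_N(x_1,\dots,x_N)\ge j\bigr).
\]
The number of terms does not depend on $R$. By Lemma~\ref{l_equi}, for each $j$ the law of
$(x_1,\dots,x_N)$ under $\prob_{R-1-j}$ converges weakly to $\prob$ as $R\to\infty$. The set
$\{S_N\ge j\}\subset\T^N$ is closed, so by the portmanteau theorem the upper limit of the
$j$-th term is at most $\prob(S_N\ge j)$. We conclude that
\[
\limsup_{R\to\infty}\Leb(C_{R,N})\le 1+\sum_{j\ge1}\prob(S_N\ge j)\le1+\E|S_N|,
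\]
and \eqref{e_var} completes the proof.
\end{proof}

\begin{rmk}
The only properties of $f=2\dot\phi$ that matter are that it is smooth, has mean zero, and
satisfies $\dot f\ne0$ almost everywhere; in general $2A^2$ is replaced by the variance of
$f$, and $a$ and $L$ are taken larger than $\sup|f|$. So the Main Theorem holds for every
smooth periodic $\phi$ with $\ddot\phi\ne0$ almost everywhere, for instance for every
non-constant real-analytic $\phi$.
\end{rmk}

\begin{rmk}
Like Theorem~\ref{t_ds}, the Main Theorem is a statement about the map \eqref{e_map}. The
exact collision map of the bouncing ball preserves a measure whose density grows linearly
with the velocity. The bound on the crossing sets would then acquire a factor of order $R$,
and we make no claim about that map.
\end{rmk}

\end{document}
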